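\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\numberwithin{equation}{section}

\def\1{{\bf 1}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\D{{\mathcal{D}}}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Cocommutativity of Hopf actions on vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Ren and Yang proved that a finite-dimensional Hopf algebra with an inner faithful action on a $\pi_2$-injective vertex algebra is a group algebra. We give a short, self-contained proof of their theorem by a centralizer argument, with no reduction to faithful actions. The dimension matters only in the last step. The proof therefore also shows that an arbitrary Hopf algebra with such an action is cocommutative, as those authors expected.
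\end{abstract}

\section{Introduction}

This paper concerns the question of which Hopf algebras can act on a vertex algebra. We give a simpler proof of the answer found in \cite{DRY}, and extend it to Hopf algebras of infinite dimension.

The question goes back to Dong and Wang \cite{DW}, who showed that a finite-dimensional Hopf algebra acting faithfully on a simple vertex operator algebra is a group algebra. Dong, Ren and Yang \cite[Theorem 5.5]{DRY} weakened both hypotheses. The action need only be inner faithful, which means that no nonzero Hopf ideal acts as zero. The vertex algebra $V$ need only be $\pi_2$-injective, which means that $u\otimes v\mapsto Y(u,z)v$ is injective on $V\otimes V$. This is the theorem we reprove, as Theorem \ref{thm-group}. The Schur-Weyl duality in \cite{DRY} is independent of it and is not discussed here.

Two proofs are given in \cite{DRY}, and both begin by producing a faithful module. The first uses the descending chain of annihilators of the tensor powers $V^{\otimes s}$, and the second uses the annihilator of $V$. In each case one proves that the annihilator is a bialgebra ideal, and then appeals to the theorem of Nichols \cite{N} that bialgebra ideals of a finite-dimensional Hopf algebra are Hopf ideals. Cocommutativity is then read off from the tensor square of the faithful module. The extension to vertex superalgebras in \cite{Y} also rests on the annihilator and on Nichols' theorem.

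Our proof needs no faithful module, no information about the annihilator, and no theorem of Nichols. It imitates the following proof that a group with commuting generators is abelian. The centralizer of any element is a subgroup, so an element that commutes with all the generators is central. Apply this first to a generator, and then to an arbitrary element. For a Hopf algebra $H$ acting on $V$, the group is replaced by the dual algebra $H^*$ and the generators by the matrix coefficients of $V$, which commute by skew-symmetry. The statement about centralizers becomes Lemma \ref{lem-central}, whose proof is a direct computation from the Hopf algebra axioms. Nothing here depends on $\dim H$, so we obtain the cocommutativity of $H$ in general (Theorem \ref{thm-cocomm}). This is stated as an expectation in the introduction of \cite{DRY}, and we know of no earlier proof.

We should say which ingredients come from earlier work. The skew-symmetry computation in Lemma \ref{lem-skew} is that of \cite[Lemma 5.1]{DW} and \cite[Lemma 5.2]{DRY}. Lemma \ref{lem-group} is classical; it is quoted in \cite{DW,DRY}, and we include a proof along standard lines. Ideals like the one in Lemma \ref{lem-central} occur in the construction of Hopf cocenters \cite{A,CK} and cocentralizers \cite{BK}. Banica and Bichon \cite[Proposition 2.13]{BB} test inner faithfulness against an explicit Hopf ideal, the commutator ideal, in order to prove commutativity. The closest result for coactions is \cite[Lemma 2.3]{EGMW}, where a Hopf algebra is shown to be commutative because it is generated by commuting matrix coefficients. Our contribution is to replace the reduction to a faithful module by two applications of Lemma \ref{lem-central}.

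Section 2 fixes notation and proves the classical lemma. Section 3 recalls Hopf actions and records what skew-symmetry says about them. Section 4 contains the centralizer argument and the two theorems.

\section{Preliminaries}

All vector spaces and tensor products are over $\C$.

\subsection{Vertex algebras}

Let $(V,Y,\1)$ be a vertex algebra in the sense of \cite{LL}. For $u,v\in V$ we write $Y(u,z)v=\sum_{n\in\Z}u_nv\,z^{-n-1}\in V((z))$ and $\D v=v_{-2}\1$. The only consequence of the axioms that we use is {\em skew-symmetry} \cite[Section 3.1]{LL}:
\begin{equation}\label{eq-skew}
Y(u,z)v=e^{z\D}Y(v,-z)u .
\end{equation}

\begin{definition}[\cite{DRY}]
We call $V$ {\em $\pi_2$-injective} when the linear map
$$\pi_2:V\otimes V\to V((z)),\qquad u\otimes v\mapsto Y(u,z)v,$$
has zero kernel.
\end{definition}

\subsection{Hopf algebras}

Let $H$ be a Hopf algebra with comultiplication $\Delta(h)=\sum h_1\otimes h_2$, counit $\epsilon$ and antipode $S$. The dual space $H^*$ is an associative algebra with unit $\epsilon$ and product
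$$(ff')(h)=\sum f(h_1)f'(h_2).$$
The functionals $f\otimes f'$ separate the points of $H\otimes H$, so $H$ is cocommutative if and only if $H^*$ is commutative.

A {\em Hopf ideal} is a two-sided ideal $I$ with $\epsilon(I)=0$, $\Delta(I)\subseteq I\otimes H+H\otimes I$ and $S(I)\subseteq I$.

\begin{definition}
Let $M$ be an $H$-module. It is {\em inner faithful} if the only Hopf ideal annihilating $M$ is $0$. Its {\em matrix coefficients} are the elements $c_{\varphi,m}\in H^*$ given by
$$c_{\varphi,m}(h)=\varphi(hm)\qquad(\varphi\in M^*,\ m\in M).$$
\end{definition}

The nonzero elements $g\in H$ with $\Delta(g)=g\otimes g$ form a group $G(H)$, in which $g^{-1}=S(g)$. The next lemma is the finite case of Cartier's theorem.

\begin{lemma}\label{lem-group}
If $H$ is cocommutative and $\dim H<\infty$, then $G(H)$ is a basis of $H$. Thus $H$ is the group algebra $\C[G(H)]$.
\end{lemma}

\begin{proof}
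Under the identification $H=H^{**}$, the elements of $G(H)$ are the algebra homomorphisms $H^*\to\C$. The commutative algebra $H^*$ is a finite product of local algebras with residue field $\C$. So $G(H)$ is finite, and it is a basis of $H$ provided that every factor is $\C$.

Suppose that some factor has a nonzero maximal ideal $\mathfrak m$. Since $\mathfrak m$ is nilpotent, $\mathfrak m^2\neq\mathfrak m$. Dividing this factor by a hyperplane of $\mathfrak m$ that contains $\mathfrak m^2$, we get a surjective homomorphism $H^*\to\C[s]/(s^2)$. Write it as $f\mapsto f(g)+f(x)s$, where $g,x\in H$ are nonzero. Multiplicativity says that $g\in G(H)$ and $\Delta(x)=x\otimes g+g\otimes x$. Then $p=g^{-1}x$ satisfies $\Delta(p)=p\otimes1+1\otimes p$, and hence
$$\Delta(e^{tp})=e^{tp}\otimes e^{tp}\qquad(t\in\C),$$
where the exponential series converges because $\dim H<\infty$. The continuous map $t\mapsto e^{tp}$ thus takes values in the finite set $G(H)$, so it is constant. Its derivative at $t=0$ is $p\neq0$, a contradiction.
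\end{proof}

\section{Hopf actions on vertex algebras}

\begin{definition}[\cite{DW,DRY}]
An {\em $H$-module vertex algebra} is a vertex algebra $V$ with an $H$-module structure such that
$$h\1=\epsilon(h)\1,\qquad h\,Y(u,z)v=\sum Y(h_1u,z)h_2v$$
for all $h\in H$ and $u,v\in V$. It is {\em inner faithful} if it is so as an $H$-module.
\end{definition}

\begin{lemma}\label{lem-skew}
In an $H$-module vertex algebra $V$ we have, for all $h\in H$ and $u,v\in V$,
$$\sum Y(h_1u,z)h_2v=\sum Y(h_2u,z)h_1v .$$
\end{lemma}

\begin{proof}
The operators $h$ and $\D$ commute, since $h(v_{-2}\1)=\sum(h_1v)_{-2}\,\epsilon(h_2)\1=(hv)_{-2}\1$. Using (\ref{eq-skew}) twice, we find that the left side equals
$$h\,Y(u,z)v=e^{z\D}h\,Y(v,-z)u=\sum e^{z\D}Y(h_1v,-z)h_2u=\sum Y(h_2u,z)h_1v .$$
\end{proof}

\section{Inner faithful actions on $\pi_2$-injective vertex algebras}

In this section we prove Theorems \ref{thm-cocomm} and \ref{thm-group}. One more lemma is needed, in which neither $H$ nor $M$ is assumed to be finite-dimensional.

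\begin{lemma}\label{lem-central}
Let $M$ be an inner faithful $H$-module. If $f\in H^*$ commutes with every matrix coefficient of $M$, then $f$ is central in $H^*$.
\end{lemma}

\begin{proof}
Define $d:H\to H$ by $d(h)=\sum f(h_1)h_2-\sum f(h_2)h_1$, so that
\begin{equation}\label{eq-comm}
f'(d(h))=(ff'-f'f)(h)\qquad(f'\in H^*).
\end{equation}
Taking $f'=c_{\varphi,m}$ gives $\varphi(d(h)m)=0$ for all $\varphi\in M^*$ and $m\in M$. Hence the two-sided ideal $I$ generated by $d(H)$ annihilates $M$.

Taking $f'=\epsilon$ gives $\epsilon(d(h))=0$. We also have
\begin{align*}
\sum d(h_1)\otimes h_2+\sum h_1\otimes d(h_2)
 &=\sum f(h_1)h_2\otimes h_3-\sum f(h_3)h_1\otimes h_2=\Delta(d(h)),\\
\sum S(h_1)d(h_2)S(h_3)
 &=\sum f(h_2)S(h_1)h_3S(h_4)-\sum f(h_3)S(h_1)h_2S(h_4)\\
 &=\sum f(h_2)S(h_1)-\sum f(h_1)S(h_2)=-S(d(h)).
\end{align*}
In the first line the two terms $\pm\sum f(h_2)h_1\otimes h_3$ have cancelled, and the last line uses the antipode axiom. Since $\epsilon$ and $\Delta$ preserve products and $S$ reverses them, these identities show that $I$ is a Hopf ideal. By inner faithfulness $I=0$. So $d=0$, and $f$ is central by (\ref{eq-comm}).
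\end{proof}

\begin{theorem}\label{thm-cocomm}
Let $H$ be a Hopf algebra of any dimension, and let $V$ be an inner faithful $H$-module vertex algebra. If $V$ is $\pi_2$-injective, then $H$ is cocommutative.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-skew} and the injectivity of $\pi_2$,
$$\sum h_1u\otimes h_2v=\sum h_2u\otimes h_1v\qquad(h\in H,\ u,v\in V).$$
Applying $\varphi\otimes\psi$ with $\varphi,\psi\in V^*$ gives $c_{\varphi,u}c_{\psi,v}=c_{\psi,v}c_{\varphi,u}$. So the matrix coefficients of $V$ commute with one another, and by Lemma \ref{lem-central} each of them is central in $H^*$. This says that every $f\in H^*$ commutes with all the matrix coefficients. By Lemma \ref{lem-central} again, every $f\in H^*$ is central. Thus $H^*$ is commutative and $H$ is cocommutative.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.5]{DRY}}]\label{thm-group}
Let $H$ be a finite-dimensional Hopf algebra, and let $V$ be an inner faithful $H$-module vertex algebra. If $V$ is $\pi_2$-injective, then $H$ is a group algebra.
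\end{theorem}

\begin{proof}
Combine Theorem \ref{thm-cocomm} with Lemma \ref{lem-group}.
\end{proof}

\begin{remark}
By the Cartier-Kostant-Milnor-Moore theorem \cite[Section 5.6]{M}, a cocommutative Hopf algebra over $\C$ is the smash product $U(\mathfrak g)\#\C[G(H)]$, where $\mathfrak g$ is its Lie algebra of primitive elements. Theorem \ref{thm-cocomm} therefore shows that every inner faithful Hopf action on a $\pi_2$-injective vertex algebra is generated by automorphisms and derivations. This gives the reduction to groups and Lie algebras anticipated in \cite{DRY}.
\end{remark}

\begin{remark}
Suppose that $V$ is a vertex superalgebra and that $H$ preserves parity, as in \cite{Y}. For homogeneous $u,v$, the right side of (\ref{eq-skew}) acquires the sign $(-1)^{|u||v|}$. This sign occurs twice in the proof of Lemma \ref{lem-skew} and cancels. Both theorems therefore hold for vertex superalgebras with the same proofs, which recovers the theorem on Hopf actions in \cite{Y}.
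\end{remark}

\begin{thebibliography}{EGMW}

\bibitem[A]{A}
N. Andruskiewitsch, Notes on extensions of Hopf algebras, {\em Canad. J. Math.} {\bf 48} (1996), 3--42.

\bibitem[BB]{BB}
T. Banica and J. Bichon, Hopf images and inner faithful representations, arXiv:0807.3827.

\bibitem[BK]{BK}
M. Budzi\'nski and P. Kasprzak, Quantum families of quantum group homomorphisms, arXiv:1506.03921.

\bibitem[CK]{CK}
A. Chirvasitu and P. Kasprzak, On the Hopf (co)center of a Hopf algebra, arXiv:1512.03749.

\bibitem[DRY]{DRY}
C. Dong, L. Ren and C. Yang, Hopf actions on vertex algebras, arXiv:2310.08506.

\bibitem[DW]{DW}
C. Dong and H. Wang, Hopf actions on vertex operator algebras, {\em J. Algebra} {\bf 514} (2018), 310--329.

\bibitem[EGMW]{EGMW}
P. Etingof, D. Goswami, A. Mandal and C. Walton, Hopf coactions on commutative algebras generated by a quadratically independent comodule, arXiv:1507.08486.

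\bibitem[LL]{LL}
J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and Their Representations}, Progress in Mathematics {\bf 227}, Birkh\"auser, 2004.

\bibitem[M]{M}
S. Montgomery, {\em Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series in Mathematics {\bf 82}, AMS, 1993.

\bibitem[N]{N}
W. D. Nichols, Quotients of Hopf algebras, {\em Comm. Algebra} {\bf 6} (1978), 1789--1800.

\bibitem[Y]{Y}
C. Yang, $Y(z)$-injective vertex superalgebras and Hopf actions, arXiv:2509.03989.

\end{thebibliography}
\end{document}
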